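\documentclass[reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notations*}{Notations}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ord}{\mathrm{O}}
\newcommand{\tO}{\widetilde{\mathrm{O}}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\Ko}{\mathcal{K}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Hi}{\mathsf{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\renewcommand{\Im}{\operatorname{Im}}
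\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Uniform large-time asymptotics for the mCH equation]
{The modified Camassa--Holm equation on a nonzero background:
large-time asymptotics uniformly on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the modified Camassa--Holm equation
\[
m_t+\left((u^2-u_x^2)m\right)_x=0,\qquad m=u-u_{xx},
\]
for arbitrary Schwartz perturbations of the background $u=1$ with positive initial momentum. We prove one large-time formula that is valid on the whole line and leaves no gaps between the soliton, oscillatory, Painlev\'e and collisionless shock regions. Its error is $\ord(t^{-2/3+\varepsilon})$ in the uniform norm and $\ord(t^{-1/2+\varepsilon})$ in the energy norm, and both exponents are optimal for this formula. In parametric form it holds without any spectral assumption. If all solitons have speed less than $9$, it gives the asymptotics of $u$ and $u_x$ as functions of $x$. If some soliton has speed greater than $9$, it shows that the momentum blows up in finite time.
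\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}

Our subject is the Cauchy problem for the modified Camassa--Holm (mCH) equation
\begin{subequations}\label{mCH}
\begin{align}
&m_t+\left((u^2-u_x^2)m\right)_x=0,\qquad m\coloneqq u-u_{xx},\qquad x\in\R,\ t>0,\label{mCH-a}\\
&u(x,0)=u_0(x).
\end{align}
\end{subequations}
Throughout, $u_0-1$ belongs to the Schwartz class $\mathcal S$ and $m_0\coloneqq u_0-u_0''>0$. We ask what the solution looks like, at a large time, on the entire $x$-axis.

Equation \eqref{mCH-a} is an integrable cubic relative of the Camassa--Holm (CH) equation \cite{OR96,Q06}. On the zero background it has peakons and breaking waves \cite{GLOQ13}. On a nonzero background it has smooth solitons \cite{M13}, and Boutet de Monvel, Karpenko and Shepelsky represented its solutions through a Riemann--Hilbert (RH) problem \cite{BKS20}. In \cite{BKS} the same authors applied the nonlinear steepest descent method \cite{DZ93} to this problem. Assuming that there are no solitons and that the reflection coefficient is analytic, they found $u$ up to $\mathrm{o}(t^{-1/2})$ for $\frac xt$ in compact subsets of $(\frac34,1)\cup(1,3)$.

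Solitons and weighted Sobolev data were included by Yang, Tian and Li \cite{YTL22}, who treated the four open sectors cut out by the rays $\frac xt=\frac34,1,3$. They used the $\bar\partial$ method, by which Yang and Fan \cite{YF22} had obtained the error $\ord(t^{-3/4})$ in the oscillatory sectors for the mCH equation with linear dispersion. Xu, Yang and Zhang \cite{XYZ} found Painlev\'e~II asymptotics in narrow zones around $\frac xt=\frac34$ and $\frac xt=3$, and theta function asymptotics in the collisionless shock zone. For related equations see \cite{BKST09,BIS10,TT25,KST26}.

These results concern one region at a time. As far as we know, no estimate has been available in the layers between the regions, and therefore none in a norm on the whole line. For the defocusing modified Korteweg--de Vries equation the regions of \cite{DZ93} do cover the line, but there the reflection coefficient stays strictly inside the unit disk. For \eqref{mCH} it generically reaches the unit circle at the edge of the spectrum. The same is true for the Korteweg--de Vries (KdV) equation \cite{AS77,DVZ94}, whose known asymptotics also omit transitional layers; see the introduction of \cite{GGM26}.

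In this paper we prove a formula of the form
\begin{equation}\label{intro}
u\pm u_x=1+\text{solitons}+\mathcal Z^\pm+\mathcal P^\pm
+\ord\left(\frac{\tau^\varepsilon}{\tau^{2/3}+\tau h}\right)
\qquad\text{for all }x\in\R,
\end{equation}
where $\tau\asymp t+|x|$ and $h^2$ is the distance from $\frac xt$ to $\{\frac34,3\}$, truncated at $1$. Here $\mathcal Z^\pm$ consists of modulated oscillations of the kind found in \cite{BKS}, and $\mathcal P^\pm$ is an explicit Painlev\'e~II correction near $\frac xt=\frac34$. Theorem~\ref{th1} gives \eqref{intro} in parametric form for all data. Theorem~\ref{th2} gives it in the variable $x$, together with soliton resolution in the energy norm, when all soliton speeds are below $9$, and proves blow-up when one of them is above $9$. The error in \eqref{intro} is attained up to the factor $\tau^\varepsilon$ (Proposition~\ref{p:sharp}). The gain over earlier work lies in the uniformity, and it is new even for $u_0-1\in C_c^\infty$. We make no attempt to lower the regularity of the data. The terms of size about $t^{-2/3}$ near $x=3t$, which are computed in \cite{XYZ} in two zones, are only estimated here.

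In Section~\ref{sec:2} we express $u\pm u_x$ through the vector RH problems of two Schr\"odinger operators. In Section~\ref{sec:3} we cut the jumps down to short intervals, staying on the real axis as in \cite{V96,D11}. Section~\ref{sec:4} goes through the ranges of $\frac xt$ and ends with the theorems. Three steps close the gaps: a bound for the parabolic cylinder model that survives as the reflection coefficient approaches the unit circle (Lemma~\ref{l:PC}); a positivity argument that handles the collisionless shock zone without a model problem (Section~\ref{s:two}); and a second-difference comparison with the Painlev\'e model (Section~\ref{s:P}).

\begin{notations*}
We write $\sigma_1=\sm0110$, $\sigma_3=\sm100{-1}$, $\CC_\pm=\{\pm\Im k>0\}$, and $\Ha^p$ for the Hardy spaces of $\CC_\pm$. We put
\[
\Ca f(k)=\frac1{2\pi\ii}\int_\R\frac{f(s)\,\dd s}{s-k},\qquad
\Hi f(k)=\mathrm{p.v.}\!\int_\R\frac{f(s)\,\dd s}{s-k},
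\]
and $\Ca_\pm$ are the boundary values of $\Ca$. Integrals over unbounded sets are principal values at infinity when necessary, so that $\Hi1=0$. The columns of a matrix $\psi$ are $\psi^{(1)},\psi^{(2)}$.
\end{notations*}

\section{Reduction to a vector RH problem}\label{sec:2}

As in \cite{BKS20}, we use the variable $y=x-t-\int_x^\infty(m-1)\,\dd x'$. For $w=1/m$ we are led to the equation
\begin{equation}\label{w-eq}
w_t=p^+-p^-,\qquad
p^\pm(y,t)\coloneqq\int_0^\infty\exp\Bigl(-\int_0^sw(y\pm s',t)\,\dd s'\Bigr)\dd s,
\end{equation}
with initial value $1/m_0$, expressed as a function of $y$.

\begin{proposition}\label{p:w}
Equation \eqref{w-eq} has a unique solution with $w-1\in C^1([0,\infty);\mathcal S)$, and $\|w-1\|_2$ is constant. Put
\begin{equation}\label{param}
x(y,t)=y+t-\int_y^\infty(w-1)\,\dd y',\qquad u=\tfrac12(p^++p^-).
\end{equation}
On every time interval on which $w>0$, \eqref{param} defines a solution $u(x,t)$ of \eqref{mCH-a} with $m=1/w$ and $u\pm u_x=p^\pm$. Every solution of \eqref{mCH} with $u-1\in C^1([0,t_*);\mathcal S)$ is of this form.
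\end{proposition}

\begin{proof}
Let $\tilde w=w-1$. Since $|\int_0^s\tilde w(y\pm s')\,\dd s'|\le\sqrt s\,\|\tilde w\|_2$, Minkowski's inequality shows that $\tilde w\mapsto p^\pm-1$ is Lipschitz from bounded subsets of $L^2$ to $L^2\cap L^\infty$, and that
\[
\|(1+|y|)^n(p^\pm-1)\|_2\le C(n,\|\tilde w\|_2)\,\|(1+|y|)^n\tilde w\|_2 .
\]
Moreover,
\begin{equation}\label{p-y}
p^\pm_y=\pm(wp^\pm-1).
\end{equation}
Hence $\tilde w\tilde w_t=-\bigl((p^+-1)(p^--1)\bigr)_y$, so $\|\tilde w\|_2$ is conserved and the $L^2$ solution is global. The vector field is also locally Lipschitz in each polynomially weighted Sobolev space, and by \eqref{p-y} the $j$th derivative of $p^\pm$ involves only $j-1$ derivatives of $w$. Gronwall's inequality and induction on $j$ show that all these norms stay finite.

By \eqref{p-y}, $(p^+p^-)_y=p^+-p^-$, so $x_y=w$ and $x_t=p^+p^-$. If $w>0$, \eqref{p-y} gives $u_x=\frac12(p^+-p^-)$ and $u_{xx}=u-1/w$. Then $\dd y=m\,\dd x-(u^2-u_x^2)m\,\dd t$, and \eqref{mCH-a} says that this form is closed. Conversely, \eqref{mCH-a} preserves the positivity of $m$ along characteristics, and the computation can be reversed.
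\end{proof}

Thus the classical solution lasts until $w$ first vanishes, at which time $m$ becomes unbounded, and \eqref{param} continues it for all $t$. From now on, $u$ means this continuation.

We pass to Schr\"odinger operators by a Miura map (cf.\ \cite{K16}). Let
\[
L^\pm=-\partial_y^2+V^\pm,\qquad V^\pm=\tfrac14(w^2-1)\pm\tfrac12w_y,\qquad \mathcal A=\partial_y-\tfrac12w,
\]
so that $L^++\frac14=\mathcal A^*\mathcal A$ and $L^-+\frac14=\mathcal A\mathcal A^*$. We omit the superscript in statements that hold for both signs.

The following facts about real Schwartz potentials are standard \cite{DT79,GT09}. The equation $Lf=k^2f$ has Jost solutions $f\sim\e^{\ii ky}$, $y\to+\infty$, and $\tilde f\sim\e^{-\ii ky}$, $y\to-\infty$. As functions of $k\in\CC_+$, $f\e^{-\ii ky}-1$ and $\tilde f\e^{\ii ky}-1$ lie in $\Ha^2\cap\Ha^\infty$. With $T=2\ii k/(\tilde ff_y-\tilde f_yf)$, one has on the real axis
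\[
T\tilde f=\bar f+Rf,\qquad R\in\mathcal S,\qquad R(-k)=\overline{R(k)},\qquad |T|^2+|R|^2=1 .
\]
The function $T$ is smooth on $\R$ with bounded derivatives, and its only possible real zero is a simple one at $0$. There are finitely many eigenvalues $-\kappa_l^2$, $0<\kappa_1<\dots<\kappa_K$, with norming constants $\gamma_l=\|f(\cdot,\ii\kappa_l)\|_2^{-2}$, and $\Res_{\ii\kappa_l}T\tilde f=\ii\gamma_lf(\cdot,\ii\kappa_l)$. Finally,
\begin{equation}\label{T}
T(k)=B(k)\exp\Bigl(\ii\int_\R\frac{\nu(s)\,\dd s}{s-k}\Bigr),\qquad
\nu\coloneqq-\frac{\ln(1-|R|^2)}{2\pi},\qquad
B_\iota(k)\coloneqq\prod_{l>\iota}\frac{k+\ii\kappa_l}{k-\ii\kappa_l},
\end{equation}
for $k\in\CC_+$, where $B=B_0$. Note that $\nu$ is even and rapidly decreasing, and that either $\nu$ or $\nu+\frac1\pi\ln|k|$ is smooth at $0$.

The kernels of $\mathcal A$ and $\mathcal A^*$ are spanned by $\e^{\pm x/2}\notin L^2$, so $\kappa_l<\frac12$. Since $f^-=\mathcal Af^+/(\ii k-\frac12)$ and $\tilde f^-=-\mathcal A\tilde f^+/(\ii k+\frac12)$, the two operators share $T$, $\nu$ and $\kappa_l$, while
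\begin{equation}\label{Rpm}
R^-=\frac{1-2\ii k}{1+2\ii k}\,R^+,\qquad \gamma_l^-=\frac{1+2\kappa_l}{1-2\kappa_l}\,\gamma_l^+ .
\end{equation}
Below, $R$ and $\gamma_l$ denote the values at $t=0$. Introduce
\begin{equation}\label{J}
\Phi(k)=2ky-\frac{4kt}{1+4k^2},\qquad v_l=\frac2{1-4\kappa_l^2},\qquad
J[\rho,\omega]=\begin{pmatrix}(1-|\rho|^2)^{1-\omega}&-\bar\rho\\ \rho&(1-|\rho|^2)^{\omega}\end{pmatrix}.
\end{equation}

\begin{proposition}\label{p:RH}
The function $T$ does not depend on $t$. The row vector $M=(T\tilde f\e^{\ii ky},f\e^{-\ii ky})$, $k\in\CC_+$, extended by $M(-k)=M(k)\sigma_1$, satisfies
\begin{equation}\label{RH}
M_+=M_-J[R\e^{\ii\Phi},0]\ \text{ on }\R,\qquad
\Res_{\ii\kappa_l}M_1=\ii\gamma_l\e^{-2\kappa_l(y-v_lt)}M_2(\ii\kappa_l),
\end{equation}
and
\begin{equation}\label{rec}
p^\pm=M_1^\pm(\tfrac\ii2)M_2^\pm(\tfrac\ii2),\qquad x-y-t=-2\ln M_2^-(\tfrac\ii2).
\end{equation}
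Each $y$-derivative of $p^\pm$ is bounded uniformly in $y$ and $t$.
\end{proposition}

\begin{proof}
At $k=\frac\ii2$ the pair $(\tilde f,f)$ is, up to constant factors, $(\e^{x/2},p^+\e^{-x/2})$ for $L^+$ and $(p^-\e^{x/2},\e^{-x/2})$ for $L^-$. By \eqref{p-y} both Wronskians equal $-1=2\ii k$. Also $f^-=\e^{-(x-t)/2}$. This proves \eqref{rec}.

From \eqref{w-eq} and \eqref{p-y} we get $V_t=p_y$. (As $p$ is the diagonal Green's function, this is one of the flows used in \cite{KV19}.) Being a product of two solutions, $p$ satisfies $p_{yyy}=(4V+1)p_y+2V_yp$. These two identities imply that
\[
\mathcal D=\partial_t+\frac{2p\,\partial_y-p_y}{1+4k^2}
\]
maps solutions of $Lf=k^2f$ to solutions. The behavior at $y=\pm\infty$ gives $\mathcal Df=\frac{2\ii k}{1+4k^2}f$ and $\mathcal D\tilde f=-\frac{2\ii k}{1+4k^2}\tilde f$. Applying $\mathcal D$ to the scattering and residue relations, we find that $T$ is constant and that $R$ and $\gamma_l$ acquire the factors $\e^{-4\ii kt/(1+4k^2)}$ and $\e^{2\kappa_lv_lt}$. These relations then become \eqref{RH}.

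The KdV integrals of $V$ are determined by $T$ \cite{ZF71}, and they bound every Sobolev norm of $V$ \cite{BS75}. Since $w_y=V^+-V^-$ and $\|w-1\|_2$ is constant, the last claim follows from \eqref{p-y}.
\end{proof}

\section{Reduction to a localized RH problem}\label{sec:3}

Put
\begin{equation}\label{scales}
\xi=\frac yt,\qquad\tau=t+|y|,\qquad
h=\min\bigl\{1,\dist(\xi,\{-\tfrac14,2\})\bigr\}^{1/2},\qquad
\ell=(\tau^{2/3}+\tau h)^{-1/2}.
\end{equation}
Fix a small $\varepsilon>0$, let $\Lambda=\tau^\varepsilon$, and let $t$ be large. The constants $C,c>0$ depend only on $u_0$ and $\varepsilon$, and $F\asymp G$ means $cG\le F\le CG$. We write $F\lesssim G$, or $F=\tO(G)$, if $|F|\le C\Lambda^nG$ with an absolute constant $n$. A quantity is \emph{negligible} if it is $\ord(\tau^{-n})$ for every $n$. For functions on $\R$ this refers to the norm of $L^1\cap L^\infty$, unless another norm is named. We write $F\simeq G$ if $F-G$ is negligible. Finally, $\chi^\circ\colon\R\to[0,1]$ is a fixed smooth even function, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

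\subsection{Singular integral equations}

For a bounded matrix function $J$, let $\Ko_J\phi=(\Ca_-\phi)(J-I)$ act on row vectors in $L^2$. Suppose that $J-I$ is supported in a compact set $S$ and that $1-\Ko_J$ is invertible. Then the only $N\in(1,1)+\Ha^2$ with $N_+=N_-J$ is
\[
N=(1,1)+\Ca\phi_J,\qquad\phi_J\coloneqq(1-\Ko_J)^{-1}\bigl((1,1)(J-I)\bigr).
\]
Since $\Ko_J$ maps into $L^2(S)$, it suffices to invert $1-\Ko_J$ there. We define
\[
\mm(J)=\frac1{2\pi\ii}\int_\R(\phi_{J,1}+\phi_{J,2})\,\dd k .
\]
Translations, dilations and the reflection $J(k)\mapsto\overline{J(-k)}$ preserve $\|(1-\Ko_J)^{-1}\|$. A dilation multiplies $\mm$ by its ratio, and the reflection replaces $\mm$ by $-\overline{\mm}$.

Negligible errors in the jump are handled by the following principle.
\begin{enumerate}[(P)]
\item[(P)] Let $|J|\le C$, $S\subset[-\tau,\tau]$ and $\|(1-\Ko_J)^{-1}\|\le\tau^C$. If $N\in(1,1)+\Ha^2$ has the jump $J+e$ with $e\simeq0$, then $\phi=N_+-N_-$ differs from $\phi_J$ negligibly in $L^1\cap L^2$.
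\end{enumerate}
The $L^2$ bound follows from the Neumann series. The $L^1$ bound then follows from the identity $\phi-\phi_J=((1,1)+\Ca_-\phi)e+\Ko_J(\phi-\phi_J)$.

\begin{lemma}\label{l:inv}
\begin{enumerate}[\rm(a)]
\item If $J=J[\varrho,\omega]$ with $0\le\omega\le1$ and $|\varrho|\le1-\eta$, then $\|(1-\Ko_J)^{-1}\|\le C/\eta$.
\item If $J=J[\varrho,0]$ with $1-|\varrho|\ge c\min\{1,k^2\}$ and $|\varrho'|\le t$, then $\|(1-\Ko_J)^{-1}\|\le Ct^2$.
\item If $P_+=P_-J$ with $P,P^{-1}\in\Ha^\infty$, then $\|(1-\Ko_J)^{-1}\|\le C\|P\|_\infty\|P^{-1}\|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $F=\Ca\phi$, the equation $(1-\Ko_J)\phi=f$ reads $F_+-F_-J=f$. In case (c) its unique solution is $F=\Ca(fP_+^{-1})P$. In case (a), project the equation orthogonally onto $\Ha^2(\CC_-)$. As $J+J^*\ge2\eta$, the Lax--Milgram lemma gives a unique $F_-$, with $\|F_-\|_2\le\|f\|_2/\eta$.

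In case (b) put $\eta=c/(8t^2)$ and $b=\eta\varrho(0)$. If $|k|\le\frac1{2t}$, then $|\varrho-b|\le(1-\eta)|\varrho|+\eta|\varrho-\varrho(0)|\le1-\frac\eta2$. Otherwise $|\varrho-b|\le1-2\eta+\eta$. Now
$J[\varrho-b,0]=\sm1{\bar b}01J[\varrho,0]\sm10{-b}1$.
The constant factors can be absorbed into $F_\pm$ and $f$, so (a) applies.
\end{proof}

\subsection{Removal of the nonstationary part of a jump}

Let $|\rho|\le1$ and $0\le\omega,\chi\le1$, where $\supp\chi\subset[-\tau,\tau]$ and $\chi=1$ wherever $0<\omega<1$. We call $(\rho,\omega,\chi)$ \emph{admissible} if each of the functions
\[
f_0=(1-\chi)(1-\omega)\rho,\qquad f_1=(1-\chi)\,\omega\bar\rho
\]
has the property
\begin{equation}\label{split}
f\simeq f^a\ \text{ on }\R,\qquad f^a\text{ is analytic in }\CC_+,\qquad|f^a(k)|\le2\e^{-\sqrt\Lambda\Im k}.
\end{equation}
In that case we put $U=\sm1{f_1^a}{-f_0^a}1$ in $\CC_+$ and $U(k)=\sigma_1\overline{U(\bar k)}\sigma_1$ in $\CC_-$. Since $f_0f_1=0$, the function $\det U-1$ is negligible on $\R$, hence uniformly negligible in $\CC_\pm$. The factorizations $J[\rho,0]=\sm1{-\bar\rho}01\sm10\rho1$ and $J[\rho,1]=\sm10\rho1\sm1{-\bar\rho}01$ give
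\begin{equation}\label{open}
U_-^{-1}J[\rho,\omega]U_+\simeq J[\chi\rho,\omega].
\end{equation}

\begin{lemma}\label{l:split}
Let $f=b\,\e^{\ii\Psi}$, where $b,\Psi$ are smooth, $|b|\le1$ and $\Psi$ is real. Suppose that on $\supp b$, for some function $d$ with $\tau^{-1}\le d\le1$ and all $n\ge1$,
\begin{equation}\label{symbol}
|b^{(n)}|\le C_n(d^{-1}\ln\tau)^n,\qquad|\Psi^{(n+1)}|\le C_nd^{-n}\Psi',\qquad d\,\Psi'\ge c(\Lambda+|k|).
\end{equation}
Then \eqref{split} holds. If $f(-k)=\overline{f(k)}$, then $f^a(-\bar k)=\overline{f^a(k)}$.
\end{lemma}

\begin{proof}
For $\eta\le2\sqrt\Lambda$ we have $\Psi'-\eta\ge\frac13(\Psi'+|\eta|)$. Integrating by parts $n$ times in the oscillatory integral $\hat f(\eta)=\int f\e^{-\ii\eta k}\dd k$, we get
\[
|\hat f(\eta)|+|\hat f'(\eta)|\le C_n\ln^n\tau\int_\R(1+|k|)\bigl(\Lambda+|k|+|\eta|/\tau\bigr)^{-n}\dd k .
\]
Multiply $\hat f$ by a real smooth cutoff equal to $1$ for $\eta\le\sqrt\Lambda$ and to $0$ for $\eta\ge2\sqrt\Lambda$. The product is negligible in $L^1$ and in the Sobolev space $H^1$, so it is the Fourier transform of some $e\simeq0$. The function $f^a=f-e$ is bounded by $2$ and has spectrum in $[\sqrt\Lambda,\infty)$, which gives \eqref{split}. The symmetry means that $\hat f$ is real, and this is preserved.
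\end{proof}

\subsection{Two model problems}

Let $|r|<1$. In this subsection $\nu=-\frac1{2\pi}\ln(1-|r|^2)$ is a number.

\subsubsection{The parabolic cylinder model}
We recall its solution from \cite[Section 4]{DZ93} and \cite[Appendix A]{KT09}. There is a matrix $\psi(z)=\sigma_1\overline{\psi(\bar z)}\sigma_1$ of determinant $1$, equal to an entire function in each of $\CC_\pm$, such that $\psi_+=\psi_-J[r,0]$ and
\begin{equation}\label{ODE}
\psi'=\begin{pmatrix}-\ii z/2&\beta\\ \bar\beta&\ii z/2\end{pmatrix}\psi,\qquad
\beta=\sqrt\nu\,\e^{\ii(\pi/4-\arg r+\arg\Gamma(\ii\nu))}.
\end{equation}
In $\CC_+$ its diagonal entries are $\e^{-3\pi\nu/4}D_{\ii\nu}(\e^{-3\pi\ii/4}z)$ and $\e^{\pi\nu/4}D_{-\ii\nu}(\e^{-\pi\ii/4}z)$. The matrix $Z=\psi\,\e^{\ii z^2\sigma_3/4}z^{-\ii\nu\sigma_3}$ is bounded and, with $\varrho=r\e^{\ii z^2/2}|z|^{-2\ii\nu}$,
\begin{equation}\label{Zas}
\begin{gathered}
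Z=I+\frac\ii z\sm0{-\beta}{\bar\beta}0+\ord(z^{-2}),\quad z\to\ii\infty,\\
Z_+=\sm10\varrho1+\ord(z^{-1}),\quad z\to+\infty,\qquad
Z_+=\sm1{-\bar\varrho}01+\ord(z^{-1}),\quad z\to-\infty.
\end{gathered}
\end{equation}
We use these facts for each fixed $r$ only; no uniformity in $r$ is assumed.

Let $\Lambda'\asymp\Lambda$. A \emph{profile} is a function $\omega^\circ\colon\R\to[0,1]$, with Lipschitz constant at most $C$, which equals $\mathbf 1_{z<0}$ for $|z|\ge\Lambda'/2$. Given a profile, put
\begin{equation}\label{PC}
\lambda(z)=-\int\ln|z-s|\,\dd\omega^\circ(s),\qquad
\rho_r=r\e^{\ii z^2/2-2\ii\nu\lambda(z)},\qquad
J_r=J[\chi^\circ(z/\Lambda')\rho_r,\omega^\circ].
\end{equation}
Note that $\lambda\lesssim1$ for $|z|\le2\Lambda'$. For large $\nu$ we adapt the profile to $\psi$. It then plays the part of the $g$-function of \cite{DVZ94}.

\begin{lemma}\label{l:PC}
If $\nu\le C\ln\tau$, there is a profile for which
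\[
\|(1-\Ko_{J_r})^{-1}\|\lesssim1,\qquad
\mm(J_r)\simeq2\sqrt\nu\,\sin\bigl(\arg r+\tfrac\pi4-\arg\Gamma(1+\ii\nu)\bigr).
\]
If $\nu\le C$, this holds for every profile.
\end{lemma}

\begin{proof}
For any profile, the triple in \eqref{PC} is admissible by Lemma~\ref{l:split} with $d=1$. Let $\delta^\circ=\exp(-\ii\nu\int\ln(z-s)\,\dd\omega^\circ(s))$, so that $\delta^\circ_\pm=\e^{\ii\nu\lambda\mp\pi\nu\omega^\circ}$, and let
\[
P=\psi\,\e^{\ii z^2\sigma_3/4}(\delta^\circ)^{-\sigma_3}U .
\]
By \eqref{open}, the jump of $P$ is $\simeq J_r$. By \eqref{Zas}, $P-I$ is bounded and has boundary values in $L^2$, so it lies in $\Ha^2$. The coefficients of $z^{-1}$ in $P$ and in $Z$ at $\ii\infty$ differ by a multiple of $\sigma_3$. Therefore, once the inverse is bounded, (P) gives $\mm(J_r)\simeq\ii\beta-\ii\bar\beta$, which is the stated value. For $\nu\le C$ the inverse is bounded by Lemma~\ref{l:inv}(a).

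Now let $\nu\ge1$ and write $\psi$ for $\psi_+$. By Lemma~\ref{l:inv}(c) and the maximum principle, it suffices to find a profile with
\begin{equation}\label{goal}
\e^{\pi\nu\omega^\circ}|\psi^{(1)}|+\e^{-\pi\nu\omega^\circ}|\psi^{(2)}|\lesssim1\quad\text{on }\R.
\end{equation}

\emph{Large $|z|$.} For a solution $(v_1,v_2)^T$ of \eqref{ODE} put $n=|v_1|^2+|v_2|^2$ and $b=\beta\bar v_1v_2$. Then $n'=4\Re b$, $b'=\ii zb+\nu n$ and $|b|\le\frac12\sqrt\nu\,n$. For $|z|\ge4\sqrt\nu$, the function $E=n-4z^{-1}\Im b$ thus satisfies $\frac12n\le E\le\frac32n$ and $|E'|=4z^{-2}|\Im b|\le4\sqrt\nu\,z^{-2}E$. So $n$ varies by a factor of at most $3\e$ on each of these two half-lines. By \eqref{Zas}, \eqref{goal} holds on them with $\mathbf 1_{z<0}$ in place of $\omega^\circ$.

\emph{The product $F=\psi_{11}\psi_{22}$.} On $\R$ the quantity $|v_1|^2-|v_2|^2$ is constant, so \eqref{Zas} gives
\begin{equation}\label{flux}
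|\psi_{11}|^2-|\psi_{21}|^2=\e^{-2\pi\nu},\qquad|\psi_{22}|^2-|\psi_{12}|^2=1 .
\end{equation}
Thus $s_1=\psi_{21}/\psi_{11}$ and $s_2=\psi_{12}/\psi_{22}$ lie in the unit disk. Since $F=(1-s_1s_2)^{-1}$ and $F'/F=\beta s_1+\bar\beta s_2$, we have $\Re F\ge\frac12$ and $|F'/F|\le2\sqrt\nu$ on $\R$. Both inequalities extend to $\CC_+$, because $F=Z_{11}Z_{22}$ and $F'=\beta Z_{21}Z_{22}+\bar\beta Z_{11}Z_{12}$ are bounded there. The Schwarz--Pick lemma gives in addition $|F'/F|\le1/\Im z$. From $D_a(0)=2^{a/2}\sqrt\pi/\Gamma(\frac{1-a}2)$ we find $F(0)=\frac12(1+\e^{-\pi\nu})$. Integrating $F'/F$ along the path $0\to\ii\Lambda'\to z+\ii\Lambda'\to z$, we obtain
\[
\ln|F(z)|\le1+2\int_0^{\Lambda'}\min\{2\sqrt\nu,s^{-1}\}\,\dd s,\qquad-\Lambda'\le z\le\Lambda'.
\]
Hence $|F|\le C\nu\Lambda^2\lesssim1$ on this interval.

\emph{The profile.} Let $\tilde\omega=\min\{1,(\pi\nu)^{-1}\ln|\psi_{22}|\}$. By \eqref{ODE} and \eqref{flux}, $0\le\tilde\omega\le1$, $|\tilde\omega'|\le1$, and
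\[
\e^{\pi\nu\tilde\omega}|\psi_{11}|\le|F|,\qquad
\e^{-\pi\nu\tilde\omega}|\psi_{22}|=\max\{1,\e^{-\pi\nu}|\psi_{22}|\}\le\max\{1,|F|\}.
\]
So $\tilde\omega$ satisfies \eqref{goal} for $|z|\le\Lambda'$. The left side of \eqref{goal} is convex in $\omega^\circ$, and $4\sqrt\nu\le\Lambda'/4$. Therefore $\omega^\circ=\chi^\circ(4z/\Lambda')\tilde\omega+(1-\chi^\circ(4z/\Lambda'))\mathbf 1_{z<0}$ is as required.
\end{proof}

\subsubsection{The Painlev\'e model}
Let $q(\sigma)$ be the Ablowitz--Segur solution of
\begin{equation}\label{PII}
q''=\sigma q+2q^3,\qquad q(\sigma)\sim|r|\operatorname{Ai}(\sigma),\quad\sigma\to+\infty,
\end{equation}
and let $\varrho=r\e^{-\ii(z^3/3+\sigma z)}$ with $\sigma\in\R$. The RH problem for $q$ is solvable \cite{DZ95,FIKN}. Folding its rays onto $\R$ gives a bounded analytic matrix $Z$ with the jump $J[\varrho,1]$, such that $Z_+=\sm1{-\bar\varrho}01+\ord(z^{-1})$ as $z\to\pm\infty$ and
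\[
Z=I+Xz^{-1}+\ord(z^{-2}),\quad z\to\ii\infty,\qquad
\operatorname{tr}X=0,\quad X_{21}=\overline{X_{12}}=\ii\,\e^{\ii\arg r}q(\sigma).
\]

\begin{lemma}\label{l:PII}
Let $|r|\le1-c$ and $z=(k-k_c)/\ell_c$ with $k_c\in\R$, $\ell_c>0$. Let $1-\omega(k)$ have compact support and put $\rho=\varrho\,\e^{-2\ii\nu\Hi\omega}$. If $(\rho,\omega,\chi)$ is admissible, then $\mm(J[\chi\rho,\omega])\simeq2\ell_c\,q(\sigma)\sin\arg r$.
\end{lemma}

\begin{proof}
The matrix $P=Z\exp\bigl(\ii\nu\sigma_3\int\frac{1-\omega(s)}{s-k}\dd s\bigr)U$ lies in $I+\Ha^2$ and has a jump $\simeq J[\chi\rho,\omega]$. Its coefficient of $k^{-1}$ at $\ii\infty$ is $\ell_cX$ plus a multiple of $\sigma_3$. Apply Lemma~\ref{l:inv}(a) and (P).
\end{proof}

\subsection{Transformations of the vector RH problem}\label{s:trans}

We have $\Phi'=2t(\xi-v(k))$, where $v(k)=2(1-4k^2)/(1+4k^2)^2$. The function $v$ has its maximum $2$ at $0$ and its minimum $-\frac14$ at $\pm k_*$, $k_*=\sqrt3/2$, and these extrema are nondegenerate. Let $\Sigma=\{k\in\R:\Phi'(k)<0\}$. For $-\frac14<\xi<2$ put $\varsigma=1+\xi+\sqrt{1+4\xi}$. Then
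\begin{equation}\label{Phi'}
\Phi'=\frac{8t(k^2-k_0^2)(4\xi k^2+\varsigma)}{(1+4k^2)^2},\qquad
k_0=\Bigl(\frac{2-\xi}{4\varsigma}\Bigr)^{1/2},\qquad k_1=\Bigl(-\frac{\varsigma}{4\xi}\Bigr)^{1/2}.
\end{equation}
The stationary points are $\pm k_0$ and, for $\xi<0$ only, $\pm k_1$. Accordingly $\Sigma$ is $(-k_0,k_0)$, together with $\{|k|>k_1\}$ if $\xi<0$. We set
\[
\epsilon_j=(-1)^j,\qquad\nu_j=\nu(k_j),\qquad
\ell_j=|\Phi''(k_j)|^{-1/2}=\Bigl(\frac{(1+4k_j^2)^3}{32tk_j|3-4k_j^2|}\Bigr)^{1/2}.
\]

Let $a=\Lambda^{n_0}\tau^{-1/3}$, where $n_0$ is a large absolute constant, fixed in Section~\ref{s:osc}. We choose even functions $\omega$ and $\chi$ as follows.
\begin{enumerate}[(I)]
\item $h\ge a$, $\xi\notin[-\frac14,2]$. Take $\omega=\mathbf 1_\Sigma$, which is constant, and $\chi=0$.
\item $h<a$, $\xi$ near $2$. Take $\omega=0$ and $\chi=\chi^\circ(k/(\Lambda a))$.
\item $h\ge a$, $-\frac14<\xi<2$. The \emph{centers} are $k_0$, and also $k_1$ if $\xi<0$ and $k_1\le3\Lambda$. For a center put $z=\epsilon_j(k-k_j)/\ell_j$ and $I_j=\{|z|\le2\Lambda\}$. On $I_j$ take $\chi=\chi^\circ(z/\Lambda)$ and $\omega=\omega^\circ(z)$, with the profile of Lemma~\ref{l:PC} for $\nu=\nu_j$, $\Lambda'=\Lambda$ (it does not depend on $\arg r$). Elsewhere on $k\ge0$ take $\chi=0$ and $\omega=\mathbf 1_\Sigma$.
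\item $h<a$, $\xi$ near $-\frac14$. Take $\omega=1$ and $\chi=\chi^\circ((|k|-k_*)/(\Lambda a))$.
\end{enumerate}
In case (III) the stationary points are at least $ch$ apart, and for the centers we have
\begin{equation}\label{sep}
\nu_j\le C\ln\tau,\qquad c\ell\le\ell_j\le C\Lambda^{3/2}\ell,\qquad\ell/h\le\Lambda^{-3n_0/2}.
\end{equation}
So the intervals $\pm I_j$ are also at least $ch$ apart.

The poles are treated in the usual way (cf.\ \cite{GT09}). Fix $\xi_l$ with $2<\xi_1<v_1<\xi_2<\dots<\xi_K<v_K$, put $\xi_0=-\infty$, $\xi_{K+1}=+\infty$, and define $\iota$ by $\xi_\iota\le\xi<\xi_{\iota+1}$. Let
\begin{gather}
\delta(k)=B_\iota(k)\exp\Bigl(\ii\int_\R\frac{\omega(s)\nu(s)}{s-k}\dd s\Bigr),\qquad
\rho=RB_\iota^{-2}\e^{\ii\Phi-2\ii\Hi(\omega\nu)},\qquad J=J[\chi\rho,\omega],\label{rho}\\
\varphi_l^\pm=\kappa_l(y-v_lt)-\frac12\ln\frac{\gamma_l^\pm}{2\kappa_lB_l(\ii\kappa_l)^2}.\label{phi-l}
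\end{gather}
For $\iota=0$, \eqref{T} also gives
\begin{equation}\label{rho2}
\rho=R\,(\bar T/T)\,\e^{\ii\Phi+2\ii\Hi((1-\omega)\nu)}.
\end{equation}

\begin{proposition}\label{p:loc}
There is a row vector $N$, with $N(-k)=N(k)\sigma_1$, such that:
\begin{enumerate}[\rm(i)]
\item the jump of $N$ across $\R$ is $\simeq J$;
\item if $\iota=0$, then $N\in(1,1)+\Ha^2$; if $\iota\ge1$, the same holds apart from simple poles of $N_1$ at $\ii\kappa_\iota$ and of $N_2$ at $-\ii\kappa_\iota$, and $\Res_{\ii\kappa_\iota}N_1=2\ii\kappa_\iota\e^{-2\varphi_\iota}N_2(\ii\kappa_\iota)$;
\item $M(\frac\ii2)\delta(\frac\ii2)^{-\sigma_3}=N(\frac\ii2)(I+e)$ with a negligible matrix $e$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that $(\rho,\omega,\chi)$ is admissible. Since $R\in\mathcal S$, multiplying $f_0,f_1$ by $\chi^\circ(k/\Lambda)$ changes them negligibly, so we may assume $|k|\le2\Lambda$. We check \eqref{symbol} with $\Psi=\Phi$ for $f_0$ and $\Psi=-\Phi$ for $f_1$. Let $d(k)$ be the smaller of $\frac12$ and the distance from $k$ to the complex zeros of $\Phi'$. The second inequality holds because $\Phi'$ is rational of degree at most $4$ with poles $\pm\frac\ii2$.

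On $\supp(1-\chi)$ we have $\omega=\mathbf 1_\Sigma$ and $|\chi^{(n)}|\le C_nd^{-n}$, and $\omega$ is constant within distance $d/2$ of $k$. Use \eqref{rho} where $\omega=0$ and \eqref{rho2} where $\omega=1$; note that $\bar T/T$ is smooth, also at $0$. In both cases $\Hi$ acts on a function that vanishes within distance $d/2$ of $k$. The $n$th derivative of this transform is therefore at most
\[
n!\int_{|s-k|>d/2}\nu(s)|s-k|^{-n-1}\dd s\le C_nd^{-n}\ln\tau .
\]
This gives the first inequality.

For the third we need $d|\Phi'|\ge c\Lambda$. In case (I), $d\ge ch$ and $|\Phi'|\ge c\tau h^2$. In cases (II) and (IV), $d\ge c\Lambda a$ and $|\Phi'|\ge ctd^2$. In case (III) let $k\ge0$ and use \eqref{Phi'}. If the nearest stationary point $k_j$ is within $\frac12$ of $k$, then it is a center, $d=|k-k_j|\ge\Lambda\ell_j$ and $|\Phi'|\ge cd/\ell_j^2$. Otherwise $d=\frac12$ and $|\Phi'|\ge ct(1+k)^{-3}$. Admissibility follows.

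The vector $M\delta^{-\sigma_3}$ has the jump $J[\rho,\omega]$. Apart from its poles it lies in $(1,1)+\Ha^2$, because $\exp(\ii\int\frac{\mu(s)}{s-k}\dd s)-1\in\Ha^2\cap\Ha^\infty(\CC_+)$ for $0\le\mu\in L^2$, in particular for $\mu=\omega\nu$ and $\mu=(1-\omega)\nu$. At $\ii\kappa_\iota$ it satisfies the residue condition in (ii). At $\ii\kappa_l$, $l\ne\iota$, one component has a pole: the first if $l<\iota$, the second if $l>\iota$. By \eqref{RH}, the residue is $\ii b_l$ times the value of the other component, where $b_l$ is real and $|b_l|\le C\e^{-2\kappa_l|y-v_lt|}\le C\e^{-c\tau}$.

Fix a rational function $\pi_l=\ord(k^{-2})$, real on $\ii\R$, with double zeros at the points $\ii\kappa_{l'}$, $l'\ne l$, whose only pole in $\overline{\CC_+}$ is simple, at $\ii\kappa_l$, with residue $\ii$. Subtracting $b_l\pi_l$ times the regular component from the singular one removes the pole at $\ii\kappa_l$ and keeps the other residue conditions. Do this for each $l\ne\iota$, symmetrically in $\CC_-$; the jump changes negligibly. Then multiply by $U$ and use \eqref{open}. If $\iota\ge1$, then $U$ is lower triangular in $\CC_+$, so the remaining residue condition is unchanged. Finally $U(\frac\ii2)\simeq I$ by \eqref{split}.
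\end{proof}

\section{Large-time asymptotics}\label{sec:4}

Introduce
\begin{equation}\label{Delta}
\Delta(\xi)=-4\int_\Sigma\frac{\nu(s)\,\dd s}{1+4s^2},\qquad g(k)=\frac{8k}{1+4k^2}.
\end{equation}
Since $\omega\nu$ is even, $2\ln\delta(\frac\ii2)=2\ln B_\iota(\frac\ii2)+\Delta(\xi)+\tO(\ell)$, and there is no error in case (I).

Suppose that $\iota=0$, that (P) applies, and that $\phi=\phi_J$ satisfies $\|\phi\|_1\lesssim\ell$. Then $N(\frac\ii2)=(1,1)+\tO(\ell)$, so $N_1N_2=N_1+N_2-1+\tO(\ell^2)$ at $\frac\ii2$. By uniqueness $\phi(-k)=-\phi(k)\sigma_1$, so $\phi_1+\phi_2$ is odd. Thus \eqref{rec} and Proposition~\ref{p:loc} give
\begin{gather}
p=1+\frac1{2\pi\ii}\int_0^\infty g\,(\phi_1+\phi_2)\,\dd k+\tO(\ell^2),\label{p-phi}\\
p=1+\tO(\ell),\qquad x=y+t+2\ln B(\tfrac\ii2)+\Delta(\xi)+\tO(\ell).\label{rough}
\end{gather}

\subsection{Ranges $\xi<-\frac14$ and $\xi>2$}\label{s:sol}

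Consider case (I), where $J=I$. If $\iota=0$, then $\phi=0$ and \eqref{rough} holds with negligible errors. If $\iota\ge1$, write $\kappa=\kappa_\iota$ and
\[
N=(1,1)+\Bigl(\frac{\ii\alpha}{k-\ii\kappa},-\frac{\ii\alpha}{k+\ii\kappa}\Bigr)+\Ca\tilde\phi,\qquad\tilde\phi=N_-e,\quad e\simeq0 .
\]
The residue condition reads $\alpha=\kappa(1-\tanh\varphi_\iota)(1+\Ca\tilde\phi_2(\ii\kappa))$. Hence $|\alpha|\le C(1+\|\tilde\phi\|_2)$, and then $\tilde\phi=N_-e$ shows that $\|\tilde\phi\|_2$ is negligible. So $\alpha\simeq\kappa(1-\tanh\varphi_\iota)$, and \eqref{rec} yields
\begin{equation}\label{sol}
p^\pm\simeq1+\frac{4\kappa^2}{1-4\kappa^2}\sech^2\varphi_\iota^\pm,\qquad
x\simeq y+t+2\ln B_\iota(\tfrac\ii2)+2\ln\frac{1+2\kappa}{1+2\kappa\tanh\varphi_\iota^-}.
\end{equation}

\subsection{Transition near $\xi=2$}\label{s:two}

Case (II) contains both the self-similar zone and the collisionless shock zone. Here $\ell\lesssim t^{-1/3}\lesssim\ell$. The function $\varrho=\chi\rho$ satisfies $\varrho'\lesssim t^{1/3}$ and $1-|\varrho|^2\ge|T|^2\ge c\min\{1,k^2\}$. By Lemma~\ref{l:inv}(b) and (P),
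\[
p\simeq G(\tfrac\ii2),\qquad G\coloneqq\tilde N_1\tilde N_2,\qquad\tilde N\coloneqq(1,1)+\Ca\phi_J .
\]
By uniqueness, $\tilde N(k)=\tilde N(-k)\sigma_1=\overline{\tilde N(\bar k)}\sigma_1$. The jump condition therefore gives $\tilde N_{1+}=\overline{\tilde N_{2+}}+\varrho\tilde N_{2+}$, whence
\[
\Re G_+\ge(1-|\varrho|)\,|\tilde N_{2+}|^2\ge0 .
\]
As $G-1\in\Ha^1+\Ha^2$, the function $G$ is the Poisson integral of its boundary values, and $\Re G\ge0$ off the real axis. Moreover $G$ is even, analytic for $|k|>2\Lambda a$, and $G(\infty)=1$. The Schwarz lemma gives $|(G-1)/(G+1)|\le(2\Lambda a/|k|)^2$. Consequently
\begin{equation}\label{two}
p=1+\tO(\ell^2).
\end{equation}
By \eqref{p-y}, $(x-y)_y=(1/p^+-1)+(\ln p^+)_y$. Integrate this from $y$ to the right end of the zone, where Section~\ref{s:sol} applies. The length of the zone is $\lesssim t^{1/3}$, and $\Delta\lesssim t^{-1/3}$ in it. Hence \eqref{rough} holds in case (II) too.

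\subsection{Range $-\frac14<\xi<2$}\label{s:osc}

For $\xi$ in this range define
\begin{equation}\label{rj}
\begin{gathered}
Q(k)=\int_\Sigma\frac{\nu(s)-\nu(k)}{s-k}\,\dd s,\qquad
d_j=\frac{\ell_j}{2k_j}\times\begin{cases}1,&\xi\ge0,\\ \frac{k_1+k_0}{k_1-k_0},&\xi<0,\end{cases}\\
A_j=R(k_j)B(k_j)^{-2}\e^{-2\ii Q(k_j)},\qquad
r_j=A_j\,\e^{\ii\Phi(k_j)}d_j^{-2\ii\epsilon_j\nu_j},
\end{gathered}
\end{equation}
and
\begin{equation}\label{Z}
\mathcal Z=\sum_jg(k_j)\,\mm_j,\qquad
\mm_j=2\ell_j\sqrt{\nu_j}\,\sin\Bigl(\arg r_j+\epsilon_j\bigl(\tfrac\pi4-\arg\Gamma(1+\ii\nu_j)\bigr)\Bigr).
\end{equation}
The sum is over $j=0$ if $\xi\ge0$, and over $j=0,1$ if $\xi<0$. For $\xi\notin(-\frac14,2)$ we put $\mathcal Z=0$. If $k_1>3\Lambda$, the term $j=1$ is negligible, since $R\in\mathcal S$. In case (II),
\begin{equation}\label{Z-two}
|\mathcal Z|\le C\bigl(t^{-1}k_0\ln(1/k_0)\bigr)^{1/2}\lesssim\ell^2 .
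\end{equation}

Now consider case (III). The exponents hidden in $\lesssim$ in the rest of this subsection do not depend on $n_0$.

\subsubsection{Approximation of the jump}
Let $k\in I_j$. We have $|\nu'(k)|\le C/k_0$. Splitting the integral
\[
Q'(k)=\int_\Sigma\frac{\nu(s)-\nu(k)-\nu'(k)(s-k)}{(s-k)^2}\,\dd s
\]
at $|s-k|=k_0/2$, and using $|\nu''|\le Ck_0^{-2}$ in the inner part, we get $Q'\lesssim1/k_0$. Also
\[
\Hi(\omega\nu)=Q+\nu\,\Hi\omega+\int(\omega-\mathbf 1_\Sigma)(s)\frac{\nu(s)-\nu(k)}{s-k}\,\dd s,
\]
and the last term is $\tO(\ell/k_0)$. Since $\Hi\omega=-\int\ln|k-s|\,\dd\omega(s)\lesssim1$, it follows that
\begin{equation}\label{freeze}
\rho=A_j\e^{\ii\Phi-2\ii\nu_j\Hi\omega}+\tO(\ell/k_0),\qquad\nu=\nu_j+\tO(\ell/k_0).
\end{equation}
In the integral for $\Hi\omega$, the interval $I_j$ contributes $\epsilon_j(\lambda(z)+\ln\ell_j)$. Near the other stationary points we freeze $\ln|k-s|$. Let $\mathsf T_j\Phi$ be the quadratic Taylor polynomial of $\Phi$ at $k_j$. As $|\Phi'''|\le Ct$ and $t\ell^3\le\ell/h$, we obtain
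\begin{equation}\label{freeze2}
\Hi\omega=\Omega_j+\tO(\ell/h),\quad\Omega_j\coloneqq\epsilon_j(\lambda(z)+\ln d_j),\qquad
\Phi=\mathsf T_j\Phi+\tO(\ell/h).
\end{equation}
On $I_j$ put
\begin{equation}\label{rho0}
\rho^\circ=A_j\e^{\ii\mathsf T_j\Phi-2\ii\nu_j\Omega_j}=r_j\e^{\ii\epsilon_j(z^2/2-2\nu_j\lambda(z))},\qquad J^\circ=J[\chi\rho^\circ,\omega],
\end{equation}
and on $-I_j$ put $J^\circ(k)=\overline{J^\circ(-k)}$. Where $\chi=1$, the diagonal entries of $J$ are $\e^{-2\pi\nu(1-\omega)}$ and $\e^{-2\pi\nu\omega}$, which are Lipschitz in $\nu\ge0$. Elsewhere they are polynomials in $|\chi\rho|^2$. Since $k_0\ge ch$, we conclude that $\|J-J^\circ\|_\infty\lesssim\ell/h$.

\subsubsection{Decoupling of the intervals}
On each of the intervals $\pm I_j$, $J^\circ$ is a rescaled and possibly reflected copy of \eqref{PC}: on $I_0$ it is $J_{r_0}$, and on $I_1$ it is the reflection of $J_{\bar r_1}$. Let $\Ko^\circ$ be the direct sum of the corresponding operators. Let $\phi^\circ$ be the sum of the corresponding solutions, and $\phi_j^\circ$ its part on $I_j$. Lemma~\ref{l:PC} gives
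\[
\|(1-\Ko^\circ)^{-1}\|\lesssim1,\qquad\|\phi^\circ\|_2\lesssim\ell^{1/2},\qquad
\frac1{2\pi\ii}\int_{I_j}\phi^\circ\binom11\,\dd k\simeq\mm_j .
\]
The Cauchy operator between two different intervals has norm $\lesssim\ell/h$, so $\|\Ko_J-\Ko^\circ\|\lesssim\ell/h$. In view of \eqref{sep}, we can fix $n_0$ so large that the Neumann series converges. Then $\|(1-\Ko_J)^{-1}\|\lesssim1$. Hence $\|\phi\|_1\lesssim\ell$, and \eqref{p-phi} and \eqref{rough} hold. Furthermore $\phi-\phi^\circ=(1-\Ko_J)^{-1}E$, where on $I_j$
\begin{equation}\label{E}
E=\bigl((1,1)+\Ca_-\phi_j^\circ\bigr)(J-J^\circ)+\bigl(\Ca(\phi^\circ-\phi_j^\circ)\bigr)(J-I),
\end{equation}
and similarly on $-I_j$. Therefore
\begin{equation}\label{dec}
\|E\|_2\lesssim\ell^{3/2}/h,\qquad\|\phi-\phi^\circ\|_1\lesssim\ell^2/h .
\end{equation}
If $-\frac18<\xi\le1$, then $h\asymp1$. If $1<\xi<2$, then $k_0\asymp h$, so $|g|\le Ch$ on $I_0$, and this cancels the factor $1/h$. As $g=g(k_j)+\tO(\ell)$ on $I_j$, \eqref{p-phi} gives
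\begin{equation}\label{osc}
p=1+\mathcal Z+\tO(\ell^2),\qquad-\tfrac18<\xi<2,\quad h\ge a .
\end{equation}
Note that $\xi=0$, where $k_1$ escapes to infinity, is included.

\subsection{Transition near $\xi=-\frac14$}\label{s:P}

Let $|\xi+\frac14|\le\frac18$. We compare $\Phi$ with a cubic
\[
\Phi_c(k)=\Theta-\tfrac13z_c^3-\sigma z_c,\qquad z_c=(k-k_c)/\ell_c .
\]
For $\xi\le-\frac14$ it is the Taylor polynomial at $k_c=k_*$, so that
\begin{subequations}\label{cubic}
\begin{equation}
\Theta=\Phi(k_*),\qquad\ell_c=(3t/2)^{-1/3},\qquad\sigma=-2t\ell_c(\xi+\tfrac14).
\end{equation}
For $\xi>-\frac14$ we match the critical values, as in \cite{CFU57}, and also the critical points $k_0,k_1$. Then $k_c=\frac12(k_0+k_1)$ and
\begin{equation}
\Theta=\frac{\Phi(k_0)+\Phi(k_1)}2,\qquad
\sigma=-\Bigl(\frac34\bigl(\Phi(k_1)-\Phi(k_0)\bigr)\Bigr)^{2/3},\qquad
\ell_c=\frac{k_1-k_0}{2|\sigma|^{1/2}}.
\end{equation}
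\end{subequations}
In both cases $\ell_c\asymp t^{-1/3}$, and $\Phi-\Phi_c$ has four zeros, counted with multiplicity, within $Ch$ of $k_*$. Since $|\Phi^{(4)}|\le Ct$, Rolle's theorem gives
\begin{equation}\label{Herm}
|\Phi^{(n)}-\Phi_c^{(n)}|\le Ct\,(h+|k-k_*|)^{4-n},\qquad0\le n\le3 .
\end{equation}

Put $R_*=R(k_*)\overline{T(k_*)}/T(k_*)$ and $\nu_*=\nu(k_*)$, and let $q$ solve \eqref{PII} with $|r|=|R_*|<1$. Let $q_{\mathrm{as}}(\sigma)=0$ for $\sigma\ge0$, and for $\sigma<0$ let
\[
q_{\mathrm{as}}(\sigma)=\frac{\sqrt{2\nu_*}}{|\sigma|^{1/4}}\cos\Bigl(\tfrac23|\sigma|^{3/2}-\tfrac32\nu_*\ln|4\sigma|-\tfrac\pi4+\arg\Gamma(1+\ii\nu_*)\Bigr).
\]
This is the leading term of $q$ at $-\infty$. We define
\begin{equation}\label{P}
\mathcal P=2\sqrt3\,\ell_c\bigl(q(\sigma)-q_{\mathrm{as}}(\sigma)\bigr)\sin(\Theta+\arg R_*),
\end{equation}
and $\mathcal P=0$ for $|\xi+\frac14|>\frac18$. Note that $\sqrt3=g(k_*)$. We shall prove
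\begin{equation}\label{P-as}
p=1+\mathcal Z+\mathcal P+\tO(\ell^2),\qquad|\xi+\tfrac14|\le\tfrac18 .
\end{equation}
In case (I) this follows from Section~\ref{s:sol}, because $\sigma\ge c\Lambda^{2n_0}$ and so $\mathcal P\simeq0$.

For $\xi>-\frac14$, let $\mm_j^c$ be given by \eqref{Z} with $\nu_j,\ell_j,r_j$ replaced by
\[
\nu_*,\qquad\ell_j^c=|\Phi_c''(k_j)|^{-1/2}=\ell_c|4\sigma|^{-1/4},\qquad
r_j^c=R_*\e^{\ii\Phi(k_j)}\Bigl(\frac{\ell_j^c}{k_1-k_0}\Bigr)^{-2\ii\epsilon_j\nu_*}.
\]
Since $\Phi(k_j)=\Theta-\frac23\epsilon_j|\sigma|^{3/2}$ and $\ell_j^c/(k_1-k_0)=|4\sigma|^{-3/4}$, we have
\begin{equation}\label{sum-c}
\mm_0^c+\mm_1^c=2\ell_c\,q_{\mathrm{as}}(\sigma)\sin(\Theta+\arg R_*).
\end{equation}
The set $\R\setminus\Sigma$ has measure $\ord(h)$, so $Q(k_j)=\Hi\nu(k_*)+\ord(h)$. Together with \eqref{T} and \eqref{Herm}, this gives
\begin{equation}\label{close}
A_j=R_*+\ord(h),\qquad\nu_j=\nu_*+\ord(h),\qquad\ell_j\asymp\ell_j^c\asymp(th)^{-1/2},\qquad\ell_j/\ell_j^c=1+\ord(h).
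\end{equation}

In cases (III) and (IV), let $(\omega_c,\chi_c)$ equal $(\omega,\chi)$ for $k>0$ and $(1,0)$ for $k\le0$. Put
\[
\rho_c=R_*\e^{\ii\Phi_c-2\ii\nu_*\Hi\omega_c},\qquad J_c=J[\chi_c\rho_c,\omega_c],\qquad\phi_c=\phi_{J_c}.
\]
The triple $(\rho_c,\omega_c,\chi_c)$ is admissible. Indeed, $\Phi_c'$ is a quadratic polynomial with leading coefficient $-\ell_c^{-3}$, where $\ell_c^{-3}\asymp t$. Its zeros are $k_0,k_1$ in case (III), and lie within $Ca$ of $k_*$ in case (IV). So \eqref{symbol} holds on $\supp(1-\chi_c)$ as in Proposition~\ref{p:loc}, with $d$ defined by these zeros. Lemma~\ref{l:PII} gives
\begin{equation}\label{m-c}
\mm(J_c)\simeq2\ell_c\,q(\sigma)\sin(\Theta+\arg R_*).
\end{equation}

Let $S=\supp\chi_c$. On $\pm S$ the function $|R|$ stays away from $1$, so all inverses below are bounded by Lemma~\ref{l:inv}(a). In particular $\|\phi\|_1\lesssim\ell$, and \eqref{p-phi} and \eqref{rough} hold. The Cauchy integral of $\phi|_{-S}$ is $\tO(\ell)$ on $S$. Discarding the jump on $-S$ thus changes $\phi|_S$ by $\tO(\ell^{3/2})$ in $L^2$, and \eqref{p-phi} by $\tO(\ell^2)$. We discard it and work on $S$.

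\subsubsection{Case $h<a$}
By \eqref{rho2} and \eqref{Herm}, $J-J_c\lesssim a+ta^4\lesssim\ell$ on $S$. Hence $\|\phi-\phi_c\|_1\lesssim\ell^2$ and $p=1+\sqrt3\,\mm(J_c)+\tO(\ell^2)$. For $\xi\le-\frac14$ this is \eqref{P-as}. For $\xi>-\frac14$, \eqref{close} gives $|r_j-r_j^c|\le Ch\ln(t/h)$. The quotient $\mm_j/\ell_j$ is a smooth function of $r_j$ in the unit disk, so
\[
|g(k_j)\mm_j-\sqrt3\,\mm_j^c|\le C(th)^{-1/2}h\ln(t/h)\lesssim\ell^2 .
\]
Now \eqref{P-as} follows from \eqref{sum-c} and \eqref{m-c}.

\subsubsection{Case $h\ge a$, $\xi>-\frac14$}
Here $S=I_0\cup I_1$, and \eqref{dec} alone is too weak. We show that decoupling produces almost the same error for $J$ and for $J_c$. On $I_j$ we have $\Hi\omega_c=\Hi\omega+\epsilon_j\ln\frac{2k_j}{k_0+k_1}+\tO(\ell)$, so that
\[
\rho_c=A_j^c\e^{\ii\Phi_c-2\ii\nu_*\Hi\omega}+\tO(\ell),\qquad
A_j^c\coloneqq R_*\Bigl(\frac{2k_j}{k_0+k_1}\Bigr)^{-2\ii\epsilon_j\nu_*}=A_j+\ord(h).
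\]
Define $\rho_c^\circ$ and $J_c^\circ$ by the first expression in \eqref{rho0}, with $A_j^c,\Phi_c,\nu_*$ in place of $A_j,\Phi,\nu_j$. In the variable $\epsilon_j(k-k_j)/\ell_j^c$ this is again the model \eqref{PC}, with $r_j^c$ in place of $r_j$ and with $\Lambda'=\Lambda\ell_j/\ell_j^c$. So the decoupled solution $\phi_c^\circ$ satisfies $\frac1{2\pi\ii}\int_{I_j}\phi_c^\circ\binom11\dd k\simeq\mm_j^c$.

On $I_j$ we have $\rho=\rho^\circ\e^{\ii\vartheta}+\tO(\ell)$ and $\rho_c=\rho_c^\circ\e^{\ii\vartheta_c}+\tO(\ell)$, where
\[
\vartheta=\Phi-\mathsf T_j\Phi-2\nu_j(\Hi\omega-\Omega_j),\qquad
\vartheta_c=\Phi_c-\mathsf T_j\Phi_c-2\nu_*(\Hi\omega-\Omega_j).
\]
By \eqref{freeze2}, \eqref{Herm}, \eqref{close} and $th\ell^2\le1$,
\[
\vartheta,\vartheta_c\lesssim\ell/h,\qquad
\vartheta-\vartheta_c\lesssim th\ell^3+\ell\lesssim\ell,\qquad
\rho^\circ-\rho_c^\circ\lesssim h+th^2\ell^2\lesssim h .
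\]
The diagonal entries of $J-J^\circ$ are $\tO(\ell)$, and those of $J_c-J_c^\circ$ vanish. Hence, uniformly on $S$,
\[
J-J_c\lesssim h,\qquad J^\circ-J_c^\circ\lesssim h,\qquad(J-J^\circ)-(J_c-J_c^\circ)\lesssim\ell .
\]
The first two bounds give $\|(1-\Ko_J)^{-1}-(1-\Ko_{J_c})^{-1}\|\lesssim h$ and $\|\phi^\circ-\phi_c^\circ\|_2\lesssim h\ell^{1/2}$. Let $E_c$ be the analog of \eqref{E} for $J_c$. Comparing the two expressions factor by factor, we get $\|E-E_c\|_2\lesssim\ell^{3/2}$. With \eqref{dec}, this yields
\[
\|(\phi-\phi^\circ)-(\phi_c-\phi_c^\circ)\|_1\lesssim\ell^2 .
\]
Now insert $\phi=\phi^\circ+(\phi-\phi^\circ)$ in \eqref{p-phi}. In the second term we may replace $g$ by $\sqrt3$, by \eqref{dec} and because $g-\sqrt3=\ord(h)$ on $S$. We obtain
\[
p=1+\mathcal Z+\sqrt3\,\bigl(\mm(J_c)-\mm_0^c-\mm_1^c\bigr)+\tO(\ell^2),
\]
which is \eqref{P-as} by \eqref{sum-c} and \eqref{m-c}.

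\subsection{Large-time asymptotics of $u$}

Sections \ref{s:sol}--\ref{s:P} cover all $\xi\in\R$. Let $\mathcal Z^\pm$ and $\mathcal P^\pm$ be given by \eqref{Z} and \eqref{P} with $R=R^\pm$. For $l\ne\iota$ we have $\tanh\varphi_l\simeq1$ if $l<\iota$ and $\tanh\varphi_l\simeq-1$ if $l>\iota$. Since $\varepsilon$ is arbitrarily small and the hidden exponents are absolute, \eqref{rough}--\eqref{two}, \eqref{Z-two}, \eqref{osc} and \eqref{P-as} prove our main result.

\begin{theorem}[uniform asymptotics in parametric form]\label{th1}
Let $u_0-1\in\mathcal S$, $m_0>0$ and $\varepsilon>0$. As $t\to+\infty$, the solution \eqref{param} of \eqref{mCH} satisfies, uniformly in $y\in\R$,
\begin{align*}
p^\pm&=1+\sum_{l=1}^K\frac{4\kappa_l^2}{1-4\kappa_l^2}\sech^2\varphi_l^\pm+\mathcal Z^\pm(y,t)+\mathcal P^\pm(y,t)
+\ord\Bigl(\frac{\tau^\varepsilon}{\tau^{2/3}+\tau h}\Bigr),\\
x&=y+t+\Delta(\xi)+2\sum_{l=1}^K\ln\frac{1+2\kappa_l}{1+2\kappa_l\tanh\varphi_l^-}+\ord(\tau^\varepsilon\ell).
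\end{align*}
Here $\xi,\tau,h,\ell$ are given by \eqref{scales}, $\varphi_l^\pm$ by \eqref{phi-l}, and $\Delta$ by \eqref{Delta}. Moreover $\mathcal Z^\pm+\mathcal P^\pm=\ord(\tau^\varepsilon\ell)$. If $\xi$ stays away from $[-\frac14,2]$, both errors are $\ord(\tau^{-n})$ for every $n$.
\end{theorem}

We now return to the variable $x$. The phases $\varphi_l^\pm$ are functions of $\eta=y-v_lt$, and the $l$th soliton is the curve
\begin{equation}\label{S}
S_l^\pm=\frac{4\kappa_l^2}{1-4\kappa_l^2}\sech^2\varphi_l^\pm,\qquad
X_l=\eta+2\ln B_l(\tfrac\ii2)+2\ln\frac{1+2\kappa_l}{1+2\kappa_l\tanh\varphi_l^-},
\end{equation}
which travels in $x$ with speed $1+v_l$. With $b=1+2\kappa_l\tanh\varphi_l^-$ one finds
\begin{equation}\label{X'}
X_l'(\eta)=\frac{1-\partial_\eta S_l^-}{1+S_l^-}=b+\frac{1-4\kappa_l^2}b-1,\qquad
\min_\eta X_l'=2\sqrt{1-4\kappa_l^2}-1 .
\end{equation}
So \eqref{S} defines smooth functions $S_l^\pm(X_l)$ when $\kappa_l<\sqrt3/4$, that is, when the speed is less than $9$. This is the known condition for smooth solitons \cite{M13,BKS20}. If there are no eigenvalues, we put $\kappa_K=0$.

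\begin{theorem}[soliton resolution or blow-up]\label{th2}
Let $u_0-1\in\mathcal S$ and $m_0>0$.
\begin{enumerate}[\rm(a)]
\item If $\kappa_K>\sqrt3/4$, the classical solution of \eqref{mCH} has a finite life span $t_*$, and $\sup_xm(x,t)\to\infty$ as $t\to t_*$.
\item If $\kappa_K<\sqrt3/4$, then \eqref{param} is a smooth solution $u(x,t)$ for all large $t$. Put $\zeta=\frac xt$ and $Y=x-t-2\ln B(\frac\ii2)-\Delta(\zeta-1)$. Then
\[
u\pm u_x=1+\sum_{l=1}^KS_l^\pm\bigl(x-(1+v_l)t\bigr)+\mathcal Z^\pm(Y,t)+\mathcal P^\pm(Y,t)+\mathcal E^\pm(x,t),
\]
where, for every $\varepsilon>0$, all large $t$ and all $x\in\R$,
\begin{equation}\label{err}
|\mathcal E^\pm|\le\frac{C(t+|x|)^\varepsilon}{(t+|x|)^{2/3}+(t+|x|)\min\{1,|\zeta-\frac34|,|\zeta-3|\}^{1/2}}.
\end{equation}
In particular, $\|\mathcal E^\pm\|_{L^\infty(\R)}=\ord(t^{-2/3+\varepsilon})$ and $\|\mathcal E^\pm\|_{L^2(\R)}=\ord(t^{-1/2+\varepsilon})$.
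\end{enumerate}
\end{theorem}

\begin{proof}
As a function of $y$, $p^--1-\sum_lS_l^-$ tends to $0$ uniformly, by Theorem~\ref{th1}. Its second derivative is bounded by Proposition~\ref{p:RH}, so its first derivative also tends to $0$ uniformly. Since $w=(1-p_y^-)/p^-$ and the solitons separate, \eqref{X'} gives
\[
\lim_{t\to\infty}\inf_yw(y,t)=2\sqrt{1-4\kappa_K^2}-1 .
\]
With Proposition~\ref{p:w}, this proves (a) and the first claim in (b).

Theorem~\ref{th1} gives $|x-t-y|\le C$. A bounded shift of $y$ changes $h$ by $\ord(t^{-1/2})$, and not at all when $|\xi|>4$. Hence it changes $\ell$ by a bounded factor, and \eqref{err} is equivalent to $\mathcal E^\pm\lesssim\ell^2$.

If $\xi\ge\xi_1$, the claim follows from \eqref{sol}, because the inverse of $X_\iota$ is Lipschitz. Let $\xi<\xi_1$, where the solitons are negligible. The substitution $2k=\tan\theta$ turns $v$ into $2\cos^2\theta\cos2\theta$, whose critical points are nondegenerate. As $|\xi-(\zeta-1)|\le C/t$, the set where $v$ lies between $\xi$ and $\zeta-1$ has $\theta$-measure $\ord(t^{-1/2})$, and it is empty for $|\xi|>4$. Thus $\Delta(\xi)-\Delta(\zeta-1)\lesssim\ell$, and \eqref{rough} gives $y-Y\lesssim\ell$.

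On the interval $[y-1,y+1]$ we have $p-1\lesssim\ell$, and all derivatives of $p$ are bounded. The interpolation inequality $\|f'\|_\infty\le C_n(\|f\|_\infty+\|f\|_\infty^{1-1/n}\|f^{(n)}\|_\infty^{1/n})$ with $n>1/\varepsilon$ gives $p_y\lesssim\ell$ there. Hence $p(y,t)=p(Y,t)+\tO(\ell^2)$, and Theorem~\ref{th1} at the point $Y$ yields \eqref{err}.

Finally, the integral of the square of \eqref{err} is at most
\[
Ct^{1+2\varepsilon}\int_0^1\frac{\dd s}{t^{4/3}+t^2s}+C\int_t^\infty s^{-2+2\varepsilon}\dd s=\ord(t^{-1+2\varepsilon}\ln t).\qedhere
\]
\end{proof}

The remainder in the resulting formula for $u$ is $\mathcal E=\frac12(\mathcal E^++\mathcal E^-)$. It carries mass, and this bounds it from below.

\begin{proposition}\label{p:sharp}
In Theorem~\ref{th2}\,{\rm(b)} assume $R(0)\ne0$, as is generically the case. There are $c,b_0>0$ such that, for every $\eta>0$, all large $t$ and $t^{-2/3+\eta}\le b\le b_0$,
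\[
\frac1{bt}\left|\int_{(3-2b)t}^{(3-b)t}\mathcal E\,\dd x\right|\ge\frac c{t\sqrt b}.
\]
Hence the exponents $\frac23$ and $\frac12$ in Theorem~\ref{th2} cannot be increased.
\end{proposition}

\begin{proof}
On this interval $k_0\asymp\sqrt b$, $\ell^2\asymp(t\sqrt b)^{-1}$, $\mathcal P=0$, and the solitons are negligible. Since $(u-1)\,\dd x=\dd(y-x+u_x)$ at fixed $t$, \eqref{rough} gives
\[
\int(u-1)\,\dd x=\Delta(2-2b)-\Delta(2-b)+\tO(\ell).
\]
The difference on the right has modulus at least $c\sqrt b$, because $\nu\ge c$ near $0$.

Next, $\mathcal Z=\Im(F\e^{\ii\Phi(k_0)})$ with $\partial_y[\Phi(k_0)]=2k_0$. The function $Q(k_0)=\int_{-1}^1\frac{\nu(k_0s)-\nu(k_0)}{s-1}\dd s$ is smooth up to $k_0=0$, since the logarithmic part of $\nu$ contributes a constant. So \eqref{rj} and \eqref{Z} give $F\lesssim k_0\ell$ and $F_y\lesssim k_0\ell/(bt)$. One integration by parts shows that $\int\mathcal Z\,\dd Y\lesssim\ell$. As $\dd Y/\dd x=1+\tO(\ell^2)$, also $\int\mathcal Z\,\dd x\lesssim\ell$. Since $\ell\le Ct^{-3\eta/4}\sqrt b$, the inequality follows on taking $\varepsilon$ small compared with $\eta$. For the last claim take $b=t^{-2/3+\eta}$ and $b=b_0$.
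\end{proof}

\begin{remark}
By \eqref{Rpm}, $\arg r_j^+-\arg r_j^-=2\arctan2k_j$. The $j$th wave in $\frac12(\mathcal Z^++\mathcal Z^-)$ therefore has the amplitude $\bigl(8k_j\nu_j/(t|3-4k_j^2|)\bigr)^{1/2}$, as in \cite{BKS}. Theorem~\ref{th2} shows that these waves describe $u$ up to $\ord(t^{-1+\varepsilon})$ on compact subsets of $\frac34<\frac xt<3$, across the ray $\frac xt=1$. (There $\mathcal P\lesssim t^{-1}$ by \eqref{dec}.) Near $\frac xt=3$ the amplitude exceeds the error whenever $R(0)\ne0$ and $3-\frac xt\ge t^{-2/3+\eta}$.
\end{remark}

\begin{remark}
Case (a) of Theorem~\ref{th2} does occur. Suppose that $m_0\ge\mu$ on an interval of length $X$, with $\mu>2+4\pi/X$. This interval has $y$-length at least $\mu X$, and $0<w\le1/\mu$ on it. Its first Dirichlet eigenfunction $f$ satisfies $\|\mathcal Af\|_2\le(\frac\pi{\mu X}+\frac1{2\mu})\|f\|_2<\frac14\|f\|_2$. Hence $\frac14-\kappa_K^2<\frac1{16}$.

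Thus $m_0>0$ does not suffice for global existence in the variable $x$, contrary to the statement of Theorem~1.1 in the preprint \cite{YFL22}. This can also be seen directly. By the proof of Proposition~\ref{p:w}, $|w_{tt}|$ is bounded in terms of $\|w-1\|_2$. Take a point where $w_t<0$ at $t=0$, and lower $w$ almost to $0$ on a very short interval around it. This changes $w_t$ only slightly, so $w$ reaches $0$.
\end{remark}

\begin{remark}
When $\kappa_K=\sqrt3/4$, Theorem~\ref{th1} still holds and $\inf_yw\to0$. We do not decide whether $w$ vanishes in finite time in this case.
\end{remark}

\end{document}
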